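\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}

\title{A short proof of Davis's theorem on partial Stirling numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T_n(k)=\sum_{j\text{ odd}}\binom njj^k$. For $n=2^e+1$ and $2^e+2$, Davis showed that on each congruence class mod $2^{e-1}$ the 2-exponent of $T_n(k)$ is given by the distance from $k$ to a single 2-adic integer. We give a short, self-contained proof, by repeatedly squaring the shift operator of the linear recurrence satisfied by $T_n$. We also obtain his congruences for these 2-adic integers, correcting one value. A separate argument gives shorter proofs of his two theorems for general $n$.
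\end{abstract}

\maketitle

\section{Main results}\label{intro}

For a positive integer $n$ and any integer $k$, the partial Stirling number is
$$T_n(k)=\sum_{j\text{ odd}}\tbinom nj j^k .$$
We write $\Z_2$ for the 2-adic integers, $\nu$ for the 2-adic valuation, and $\alpha(m)$ for the binary digit sum of $m$, so that $\nu(m!)=m-\alpha(m)$. The numbers $\nu(T_n(k))$ arise in homotopy theory (\cite{CK}, \cite{DS}), and their arithmetic is studied in \cite{Lun}, \cite{D90}, \cite{Cl}, \cite{D}, \cite{D14}, and \cite{Mi}. Our purpose is to simplify the proofs in Davis's paper \cite{D}. Section \ref{mainsec} contains the entire proof of its main theorem. Section \ref{gensec}, which is not needed for that, proves its two theorems for general $n$. Section \ref{relsec} compares the arguments with earlier ones.

The main theorem is \cite[Theorem 1.1]{D}.

\begin{thm}\label{main}
Fix $e\ge2$, $n\in\{2^e+1,2^e+2\}$, and $1\le i\le2^{e-1}$.
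\begin{enumerate}
\item For some $x_{i,n}\in\Z_2$ we have
$$\nu(T_n(2^{e-1}x+i))=\nu(x-x_{i,n})+n-2\qquad(x\in\Z).$$
These numbers satisfy
$$x_{i,2^e+1}\equiv\begin{cases}1+2^i\pmod{2^{i+1}}&i\in\{2^{e-2},2^{e-1}\}\\ 1\pmod{2^{i+1}}&\text{all other $i$,}\end{cases}$$
$$x_{i,2^e+2}\equiv\begin{cases}1+2^{i-1}\pmod{2^i}&i\le2^{e-2}\\ 1+2^i\pmod{2^{i+1}}&2^{e-2}<i<2^{e-1},\ (e,i)\ne(3,3)\\ 1\pmod{2^{i+1}}&i=2^{e-1}\text{ or }(e,i)=(3,3).\end{cases}$$
\item With $g(x)=\nu(T_n(2^{e-1}x+i))-(n-2)$, put $t_0=g(0)$ and $t_{j+1}=g(2^{t_0}+\cdots+2^{t_j})$. Then $x_{i,n}=2^{t_0}+2^{t_1}+\cdots$, the sum ending if some $t_j$ is infinite.
\end{enumerate}
\end{thm}

The exception $(e,i)=(3,3)$ is missing from the September 2011 version of \cite{D}, which asserts that $x_{3,10}\equiv9\pmod{16}$. The exception is necessary:
$$T_{10}(7)=166604800=2^{12}\cdot40675,$$
so taking $x=1$ gives $x_{3,10}\equiv17\pmod{32}$. Everything else is as stated there.

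The next two results are \cite[Theorems 1.6 and 1.7]{D}. We give the second in the slightly wider form found in \cite{D14}.

\begin{thm}\label{zero}
For $n\ge5$, let $(a,b)$ be $(-2,1)$ if $n=2^e$, be $(-1,2)$ if $2^e<n\le3\cdot2^{e-1}$, and be $(0,1)$ if $3\cdot2^{e-1}<n\le2^{e+1}-2$. In each case there is $x_0\in\Z_2$ with
$$\nu(T_n(2^{e+a}x))=\nu(x-x_0)+n-b\qquad(x\in\Z).$$
\end{thm}

\begin{thm}\label{many}
Let $e\ge2$, $0\le t<e$, and $2^e+2^t\le n<2^e+2^{t+1}$. Suppose that $\max(0,n-3\cdot2^{e-1})\le p<2^{e-1}$ and that $\binom{n-1-p}p$ is odd, and put $p_0=p\bmod2^t$. Let $h=0$; for even $n$ we also allow $h=2^{\nu(n)-1}$. If $0\le q<2^{e-1}$ and $q\equiv p+h\pmod{2^{t+1}}$, then there is $x_0\in\Z_2$ with
$$\nu(T_n(2^{e-1}x+q))=\nu(x-x_0)+n-2-\alpha(p_0)\qquad(x\in\Z).$$
\end{thm}

In both theorems the digits of $x_0$ are found as in Theorem \ref{main}(2). We do not reprove \cite[Theorem 1.2]{D}, which is a computer-assisted tabulation for $n\le36$.

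\section{Proof of the main theorem}\label{mainsec}

In this section $n$ is $2^e+1$ or $2^e+2$ with $e\ge2$, and
$$N=2^{e-1},\qquad M=\lfloor n/2\rfloor,\qquad P(k)=T_n(k)/n!.$$
Then $M+N=n-1$ and $\nu(n!)=n-2$. The odd integers in $[0,n]$ are the roots of
$$F(y)=(1-y)(3-y)\cdots(2N+1-y).$$
For the Stirling numbers of the second kind we use the two standard formulas
\begin{equation}\label{stir}
S(k,M)=\sum_{j=0}^M\frac{(-1)^{M-j}j^k}{j!\,(M-j)!},\qquad
\sum_{r\ge0}s_rz^r=\prod_{j=1}^M\frac1{1-jz},
\end{equation}
where $s_r=S(M+r,M)$.

The function $P$ satisfies a linear recurrence of order $N+1$. We first find $N+1$ consecutive values.

\begin{prop}\label{init}
For $0\le r\le N$ we have $P(M+r)=2^rb_r$, where $b_r\in\Z_2$ and $b_r\equiv\pm(s_r+2s_{r+1})\pmod4$. In particular, $P(M)$ is odd and $P(M+1),\dots,P(M+N)$ are even.
\end{prop}

\begin{proof}
Put $k=M+r$. Since $k<n$, the $n$th difference of $y^k$ vanishes, so the sum defining $T_n(k)$ may be taken over the even integers instead of the odd ones. Now $(2j)!\,(n-2j)!$ is the product of the distances from $2j$ to the other integers in $[0,n]$. The even ones contribute $2^Mj!\,(M-j)!$, and the odd ones contribute $(-1)^jF(2j)$. Hence
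$$P(k)=\sum_{j=0}^M\frac{(2j)^k}{(2j)!\,(n-2j)!}=2^r\sum_{j=0}^M\frac{(-1)^jj^k}{j!\,(M-j)!}\cdot\frac1{F(2j)}.$$
The series $1/F(y)=\sum c_my^m$ has coefficients in $\Z_2$, so it converges 2-adically at $y=2j$. It is congruent to $(1-y)^{-N-1}$ mod 2, so $c_0$ and $c_1$ are odd. By (\ref{stir}),
$$P(k)=(-1)^M2^r\,(c_0s_r+2c_1s_{r+1}+4c_2s_{r+2}+\cdots).$$
The last assertion follows because $s_0=1$.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{step}
For all $k\in\Z$ and $d\ge0$, we have $P(k)\in\Z_2$ and
$$\nu\bigl(P(k+2^dN)-P(k)\bigr)=d.$$
\end{prop}

\begin{proof}
Let $E$ be the shift operator, $Ef(k)=f(k+1)$, and let $\Delta=E-1$. As $P$ is a linear combination of the functions $k\mapsto j^k$ with $F(j)=0$, we have $F(E)P=0$. The first and last coefficients of $F$ are odd. Running the recurrence in both directions from the values in Proposition \ref{init} therefore shows that $P(k)\in\Z_2$ for all $k$.

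We compute in the ring $\Z[E]/(F(E))$, which acts on the $\Z_2$-valued solutions of the recurrence. Its defining relation is
$$\Delta(\Delta-2)(\Delta-4)\cdots(\Delta-2N)=0.$$
Mod 2 this says $\Delta^{N+1}\equiv0$, so the parity of $\Delta^NP(k)$ does not depend on $k$. Taking $k=M$ and using Proposition \ref{init}, we see that
\begin{equation}\label{odd}
\Delta^NP(k)\text{ is odd for every }k.
\end{equation}
Mod 4 the relation says $\Delta^{N/2+1}(\Delta-2)^{N/2}\equiv0$, and hence $\Delta^N(\Delta-2)^N\equiv0$. Since $(\Delta-2)^2\equiv\Delta^2$, this gives $\Delta^{2N}\equiv0\pmod4$.

We claim that
$$E^{2^dN}=1+2^dW_d\quad\text{with}\quad W_d\equiv\Delta^N\pmod2.$$
For $d=0$ this is the congruence $(1+\Delta)^N\equiv1+\Delta^N$. If it holds for $d$, then $W_d^2\equiv\Delta^{2N}\equiv0\pmod4$, say $W_d^2=4V$. Squaring gives the claim for $d+1$, with $W_{d+1}=W_d+2^{d+1}V$.

Thus $P(k+2^dN)-P(k)=2^d\,W_dP(k)$, and $W_dP(k)$ is odd by (\ref{odd}).
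\end{proof}

The following is a form of a lemma of Davis (\cite{D90}); we include its proof.

\begin{lem}\label{iso}
Suppose $f:\Z\to\Z_2$ satisfies $\nu(f(x+2^d)-f(x))=d$ for all $x\in\Z$ and $d\ge0$. Put $y_0=0$, $t_j=\nu(f(y_j))$, and $y_{j+1}=y_j+2^{t_j}$, where $2^\infty=0$. Then the $y_j$ converge to some $x_0\in\Z_2$, and $\nu(f(x))=\nu(x-x_0)$ for all $x\in\Z$.
\end{lem}

\begin{proof}
If $\nu(x-y)=d$, then $x$ and $y$ are joined by an odd number of steps of length $2^d$, so $\nu(f(x)-f(y))=d$. If $t_j$ is finite, then $f(y_j)$ and $f(y_{j+1})-f(y_j)$ both have valuation $t_j$, so $t_{j+1}>t_j$. Thus the $y_j$ converge and $f(y_j)\to0$. Now let $j\to\infty$ in $\nu(f(x)-f(y_j))=\nu(x-y_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{step}, Lemma \ref{iso} applies to $f(x)=P(Nx+i)$. This proves the valuation formula and part (2). For the congruences, take $x=1$ to get $\nu(x_{i,n}-1)=\nu(P(N+i))$, which we read off from Proposition \ref{init}.

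If $n=2N+1$, then $M=N$ and $\nu(x_{i,n}-1)=i+\nu(b_i)$. By (\ref{stir}),
$$\sum s_rz^r\equiv(1-z)^{-N/2}\equiv(1-z^{N/2})^{-1}\pmod2.$$
So $b_i$ is odd exactly when $i$ is $N/2$ or $N$, as required.

If $n=2N+2$, then $M=N+1$ and $\nu(x_{i,n}-1)=i-1+\nu(b_{i-1})$. When $8\mid N$,
$$\prod_{j=1}^{N+1}(1-jz)\equiv(1-z)\bigl((1-z^2)(1-2z)\bigr)^{N/4}\equiv(1-z)(1-z^{N/4})^2\pmod4,$$
the second congruence being obtained by squaring a congruence mod 2. Hence $s_r\equiv1,3,6,10,15\pmod4$ for $\lfloor4r/N\rfloor=0,1,2,3,4$ respectively. In particular,
$$s_r\text{ is odd for $r<N/2$ and for $r=N$},\qquad s_r\equiv2\pmod4\ \text{ for }N/2\le r<N.$$
It follows that $b_{i-1}$ is odd for $i\le N/2$, is 2 mod 4 for $N/2<i<N$, and is 0 mod 4 for $i=N$, as required. For $N=2$ the values $s_0,\dots,s_N$ are $1,6,25$, and for $N=4$ they are $1,15,140,1050,6951$. These follow the same pattern, except that $4\mid140$. The only effect is that $4\mid b_2$ when $N=4$, which is the case $(e,i)=(3,3)$.
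\end{proof}

\section{Proofs of the results for general $n$}\label{gensec}

Now $n$ is arbitrary. Write $(k)_\ell=k(k-1)\cdots(k-\ell+1)$ and $C_\ell=\binom{n-1-\ell}\ell$ for $0\le\ell<n/2$. Both remaining theorems come from one expansion of $T_n(k)$.

\begin{prop}\label{expand}
There are $\gamma_{\ell,s}\in\Z_2$, with $\gamma_{\ell,0}=1$ and $\gamma_{\ell,1}=\ell$, such that for all $k\in\Z$
$$T_n(k)=\sum_{0\le\ell<n/2}2^{n-1-\ell}\,C_\ell\,(k)_\ell\,g_\ell(k),\qquad g_\ell(k)=\sum_{s\ge0}\gamma_{\ell,s}(k-\ell)_s.$$
\end{prop}

\begin{proof}
Comparing coefficients in
$$\sum_{n\ge1}z^{n-1}\sum_i\tbinom n{2i+1}(1+u)^i=\sum_{i\ge0}\frac{z^{2i}(1+u)^i}{(1-z)^{2i+2}}=\frac1{1-2z-uz^2}$$
gives the classical identity $\sum_i\binom n{2i+1}\binom i\ell=2^{n-1-2\ell}C_\ell$. Define $\gamma_{\ell,s}$ by
$$\sum_s\gamma_{\ell,s}z^s=\Bigl(\frac{\exp(2z)-1}{2z}\Bigr)^\ell=\Bigl(\sum_{s\ge0}\frac{2^sz^s}{(s+1)!}\Bigr)^\ell\in\Z_2[[z]].$$
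Then $2^m\ell!\,S(m,\ell)/m!=2^\ell\gamma_{\ell,m-\ell}$, so we have the 2-adically convergent expansion
$$(2i+1)^k=\sum_m\tbinom km2^m\sum_\ell\ell!\,S(m,\ell)\tbinom i\ell=\sum_\ell2^\ell(k)_\ell\,g_\ell(k)\tbinom i\ell.$$
Multiply by $\binom n{2i+1}$ and sum over $i$.
\end{proof}

\begin{prop}\label{crit}
Let $N\ge2$ be a power of $2$, with $n\le4N$ and $0\le q<N$. For $0\le\ell<n/2$, let $\chi_\ell$ be $1$ if $\ell\le q$ and $0$ otherwise, and put
$$\kappa(\ell)=\nu(C_\ell)+\alpha(2N+q-\ell)+2\chi_\ell.$$
Suppose that $\kappa$ attains its minimum only at $\lambda$, where $q<\lambda\le N+q$ and $\lambda(q-\lambda)$ is even. Then, with $c=n-3-\alpha(q)+\kappa(\lambda)$, there is $x_0\in\Z_2$ such that $\nu(T_n(Nx+q))=\nu(x-x_0)+c$ for all $x\in\Z$.
\end{prop}

\begin{proof}
Let $\A$ be the ring of functions $f:\Z\to\Z_2$ with $\nu(f(x)-f(y))\ge\nu(x-y)$. It contains $\Z_2[x]$ and is closed under pointwise limits. Put $k=Nx+q$. For $s\ge2$ we have $(k-\ell)_s\in2\Z[x]$, so
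$$g_\ell(k)\equiv1+\ell(q-\ell)\pmod{2\A}.$$
Each factor $Nx+r$ of $(k)_\ell$ with $N\nmid r$ lies in $r(1+2\A)$. The only other possible factors are $Nx$ and $Nx-N$. So, up to a factor in $1+2\A$,
$$(k)_\ell=\begin{cases}(q)_\ell&\ell\le q\\ \pm N\,q!\,(\ell-q-1)!\cdot x&q<\ell\le N+q\\ \pm N\,q!\,(\ell-q-1)!\cdot x(1-x)&\ell>N+q.\end{cases}$$
Multiply the numerical coefficient here by $2^{n-1-\ell}C_\ell$. The product has valuation
$$n-3-\alpha(q)+\kappa(\ell)-\chi_\ell=c+\kappa(\ell)-\kappa(\lambda)-\chi_\ell,$$
because $\alpha(q-\ell)=\alpha(2N+q-\ell)-1$ for $\ell\le q$, and $\alpha(\ell-q-1)=\nu(2N)-\alpha(2N+q-\ell)$ for $\ell>q$.

After division by $2^c$, every term in Proposition \ref{expand} therefore lies in $\A$. Mod $2\A$, the terms with $\ell\le q$ are constant, the term $\ell=\lambda$ is $x$, and the others vanish. So $2^{-c}T_n(Nx+q)$ is congruent mod $2\A$ to $x$ plus a constant, and Lemma \ref{iso} applies to it.
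\end{proof}

It remains to locate the minimum of $\kappa$. Position $m$ of a binary expansion means the coefficient of $2^m$. Call a position \emph{bad} if $\ell$ has a 1 there and $n-1-\ell$ has a 0. By Kummer's theorem, $\nu(C_\ell)$ is at least the number of bad positions, and $C_\ell$ is odd when there are none. If $\nu(\ell)<\nu(n)$, then position $\nu(\ell)$ is bad, since $n-1-\ell\equiv-1-\ell\pmod{2^{\nu(n)}}$.

\begin{proof}[Proof of Theorem \ref{many}]
Put $N=2^{e-1}$, $v=\nu(n)\le t$, and $D=n-1-2N-p_0$, so that $0\le D<2^{t+1}$. Let $\tau=t$ if $D<2^t$, and $\tau=t+1$ otherwise. If $t=e-1$, the lower bound on $p$ forces $D<2^t$; so $2^\tau\le N$ in all cases. Since $\binom{2N+D-(p-p_0)}p$ is odd, Lucas's theorem shows that $\binom D{p_0}$ is odd, and that $p$ has a 0 in position $t$ if $\tau=t+1$. Hence $q\equiv p_0+h\pmod{2^\tau}$.

Take $\lambda=N+p_0$. Then $C_\lambda=\binom{N+D}{N+p_0}$ is odd, and so $2^v\mid p_0$. Thus $q_0=p_0+h$ is the residue of $q$ mod $2^\tau$, and $p_0$ and $q-p_0$ have no binary digit in common. So $q<\lambda\le N+q$, the product $\lambda(q-\lambda)$ is even, and $\kappa(\lambda)=1+\alpha(q)-\alpha(p_0)$. By Proposition \ref{crit}, it suffices to show that $\kappa(\ell)>\kappa(\lambda)$ for $\ell\ne\lambda$.

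Put $R=N+q-q_0$, a multiple of $2^\tau$, and write $\ell=N+q_0-j$. Then
$$2N+q-\ell=R+j,\qquad n-1-\ell=N+D-h+j,\qquad\kappa(\lambda)=\alpha(R)+\alpha(h).$$
Also $\ell<n/2$ gives $j>-2^{\tau-1}$. Let $\beta$ be the number of bad positions below $\tau$. We claim that
\begin{equation}\label{claim}
\kappa(\ell)\ge\alpha(R)+1+\beta\qquad\text{if }j\ne0.
\end{equation}

If $j<2^\tau$, it is enough to see that $\alpha(R+j)\ge\alpha(R)+1$. This is clear for $j>0$. For $j<0$ it holds because $\alpha(R-2^\tau)\ge\alpha(R)-1$ and $\alpha(2^\tau+j)\ge2$.

Now let $j\ge2^\tau$, and let $w$ be the lowest position $\ge\tau$ where $j$ has a 1. In the addition $R+j$, carries can come only from positions $w,\dots,e-1$. If $\ell>q$, then $N\le R<R+j<2N$, so $w\le e-2$ and no carry comes from the last two of these positions. Either way,
\begin{equation}\label{carry}
\alpha(R+j)+2\chi_\ell\ge\alpha(R)+\alpha(j)-(e-2-w).
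\end{equation}
Consider a position $m$ with $w<m\le e-2$ where $j$ has a 0. The residue $j'$ of $j$ mod $2^{m+1}$ satisfies $2^\tau\le j'<2^m$. Mod $2^{m+1}$ we have $\ell\equiv q_0-j'$ and $n-1-\ell\equiv D-h+j'$, so $m$ is bad unless $D-h+j'\ge2^m$. That inequality requires $j$ to have a 1 below position $\tau$ and a 1 in each of the positions $\tau,\dots,m-1$. So it holds for at most one $m$, and only when $j$ has a 1 below position $\tau$. Hence at least $e-1-w-\alpha(j)$ positions above $w$ are bad, and
$$\nu(C_\ell)\ge\beta+e-1-w-\alpha(j).$$
Adding this to (\ref{carry}) proves (\ref{claim}).

If $h=0$, then (\ref{claim}) finishes the proof. Let $h=2^{v-1}$, so that $\kappa(\lambda)=\alpha(R)+1$. If $2^v\mid\ell$, then replacing $q$ by $q-h$ lowers both $\kappa(\ell)$ and $\kappa(\lambda)$ by 1, and the case $h=0$ applies. If $2^v\nmid\ell$ and $j\ne0$, then $\beta\ge1$ and (\ref{claim}) applies. Finally, if $j=0$, then $\nu(\ell)=v-1$ and $\nu(n-2\ell)\ge v+1$. The identity $\ell C_\ell=(n-2\ell)\binom{n-1-\ell}{\ell-1}$ gives $4\mid C_\ell$, so $\kappa(\ell)\ge\alpha(R)+2$.
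\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
The case $2^e<n\le3\cdot2^{e-1}$ is Theorem \ref{many} with $p=q=h=0$. In the other two cases we use Proposition \ref{crit} with $q=0$, for which $\kappa(0)=3$. It suffices to show that $\kappa$ has minimum 2, attained only at one even $\lambda\le N$.

If $n=2^e$, take $N=n/4$. Then $\alpha(n-1-2\ell)=\alpha(n-1-\ell)$, so $\nu(C_\ell)=\alpha(\ell)$. For $\ell>0$ we get $\kappa(\ell)=\alpha(\ell)+\alpha(2N-\ell)\ge2$, with equality only at $\ell=N$.

If $3\cdot2^{e-1}<n\le2^{e+1}-2$, take $N=2^e$ and put $u=2N+1-n$, so that $3\le u\le N/2$. For $\ell>0$ we have $\kappa(\ell)=\nu(C_\ell)+1+\alpha(N-\ell)\ge2$. Equality means that $r=N-\ell$ is a power of 2 and that $N-r$ has no binary digit in common with $n-1-2\ell=2r-u$. The latter condition says $0\le2r-u<r$, that is, $r<u\le2r$. Exactly one power of 2 satisfies this, and it is even.
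\end{proof}

\section{Relationship with earlier work}\label{relsec}

The theorems are Davis's, and so is the plan of reducing them to Lemma \ref{iso}. Clarke (\cite{Cl}) interpreted the numbers $2^{e-1}x_{i,n}+i$ as 2-adic zeros of $T_n$, and the iteration in that lemma as a form of Hensel's Lemma. Miska (\cite{Mi}) used $p$-adic analyticity to describe $\nu(T_n(k))$ near a zero for every $n$, but without determining the modulus or the multiplicity.

In \cite{D}, the hypothesis of Lemma \ref{iso} is checked by expanding $T_n(k+2^dN)-T_n(k)$ as a double series in the sums $\sum_i\binom n{2i+1}i^m$ and estimating each term. For Theorem \ref{main} this uses a bound of Davis and Sun (\cite{DS}), a mod 4 refinement of it, and two further estimates proved by means of a new family of polynomials. The sequel \cite{D14}, which also treats $n=2^e+3$ and $2^e+4$, works with the same double series. Proposition \ref{step} replaces all of these estimates by the congruence $\Delta^{2N}\equiv0\pmod4$. Repeated squaring is the classical way to lift periods of linear recurrences to higher prime powers; see Ward (\cite{W}), and Kwong (\cite{Kw}) for periods of Stirling numbers. What is added here is that, because of (\ref{odd}), it gives the exact valuation at every $k$.

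The passage from odd to even indices in Proposition \ref{init} is taken from \cite{D}, where an equivalent congruence is derived from a theorem of Sun and Davis. The expansion of $1/F$ makes that theorem unnecessary. The few values of $s_r$ mod 4 that we compute are special cases of the formulas of Chan and Manna (\cite{CM}). The error at $(e,i)=(3,3)$ enters when these are applied in \cite{D}, where $S(7,5)=140$ is in effect taken to be 2 mod 4.

Section \ref{gensec} keeps Davis's idea of finding one dominant term, and the coefficients $C_\ell$ already appear in his estimates. The simplification is that Proposition \ref{expand} is an exact formula with a single index $\ell$, so that only one function $\kappa$ has to be minimized.

\end{document}
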